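\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\title[Sums of squares and overlapping discs]{Sums of squares in real quadratic fields and overlapping hyperbolic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Chamizo and Miatello for the self-correlation of sums of two squares in a real quadratic field. It uses neither Eisenstein series, nor the Kim--Shahidi bound, nor generators of the Hilbert modular group.
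\end{abstract}

\maketitle

\section{Introduction}

Let $r(n)$ count the ways of writing $n$ as a sum of two squares. Summing $r(n)$ amounts to counting lattice points in a Euclidean disc, and summing $r(n)r(n+1)$ amounts to counting the points of an orbit in a hyperbolic disc. The second observation leads to the formula \cite[Ch.\,12]{Iw}
\begin{equation}\label{rational}
 \sum_{n\le x}r(n)r(n+1)=8x+O(x^{2/3}).
\end{equation}

Both questions make sense in the ring of integers $\OO$ of a real quadratic field $K=\Q(\sqrt D)$, with
\[
 r(\lambda)=\#\big\{(\xi,\eta)\in\OO^2\;:\;\lambda=\xi^2+\eta^2\big\}
\]
and with bounds imposed on $\lambda$ and on its conjugate $\lambda^\sigma$. The first was treated by Schaal \cite{Sch} and the second by Chamizo and Miatello \cite{CM}. Let $\Delta$ be the discriminant of $K$, let $\chi=\big(\frac{\Delta}{\cdot}\big)$, and put
\[
 N_D(V_1,V_2)=\sum_{\substack{0\le\lambda<V_1\\ 0\le\lambda^\sigma<V_2}}r(\lambda)r(\lambda+1),
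 \qquad
 C_D=\frac{32\Delta}{\big(2-\chi(2)+2\chi(4)\big)\sum_{n=1}^{\Delta}n^2\chi(n)}.
\]
Our aim is a simpler proof of their analogue of \eqref{rational}, which is \cite[Th.\,1.1]{CM}.

\begin{theorem}\label{main1}
 Uniformly for $V_1,V_2\ge1$,
 \[
  N_D(V_1,V_2)=C_DV_1V_2+O\big((V_1V_2)^{3/4}\big).
 \]
\end{theorem}

The proof in \cite{CM}, the only one known to us, has three heavy ingredients. We dispense with all of them.

The first is the pointwise expansion in Hilbert--Maass forms and Eisenstein series, with the accompanying Bessel inequality, both taken from \cite{BGM}. We use only the abstract spectral theorem for the commuting operators that integrate over discs.

The second is the bound $1/9$ of Kim and Shahidi \cite{KS} for exceptional spectral parameters, which rests on symmetric power functoriality. When $V_1$ is much larger than $V_2$, the estimates in \cite{CM} need a bound of at most $1/8$ (compare \cite[Th.\,1.1, 1.2]{BGM}). We need only Selberg's classical $1/4$, which we derive in \S\ref{gap_sec} from Weil's bound for Kloosterman sums. This is possible because the translates of a product of two discs of bounded volume hardly overlap (Proposition~\ref{overlap}), essentially since a nonzero integer has norm at least $1$ in absolute value. This one estimate gives the Bessel inequality and also shows that exceptional parameters are rare.

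The third is a long enumeration of cosets, based in part on Vaser\v{s}te\u{\i}n's generators of $\SL_2(\OO)$, which is used to find $C_D$. We count matrices modulo~$2$ instead.

\medskip

The same argument applies to thin boxes.

\begin{theorem}\label{main2}
 Uniformly for $0<V_2\le1$ and $V_1V_2^2\ge1$,
 \[
  N_D(V_1,V_2)=C_DV_1V_2+O\big(V_1^{3/4}V_2^{1/2}\big).
 \]
\end{theorem}

This contains \cite[Th.\,1.2]{CM}, where exceptional parameters of size $c$ cost a further $O(V_1^{1/2+c}V_2^{1/4})$ (the proof given there arrives at $O(V_1^{5/8+c}V_2^{1/4})$). Our argument by itself gives Theorem~\ref{main2} with an extra factor $V_2^{-\epsilon}$ in the error term. We remove it with a sieve bound in \S\ref{sieve_sec}, a section that plays no part in Theorem~\ref{main1}.

\medskip

{\sc Remark}.
From \cite{CM} we keep the translation into a lattice point problem, which goes back to \cite[Ch.\,12]{Iw}, and the smoothing by convolution of \cite{Ch}. Counting lattice points from a spectral gap alone, with weaker exponents, is the method of Gorodnik and Nevo \cite{GN}. Bounding the exceptional spectrum through the self-convolution of a large ball, as a substitute for a better gap, is an idea of Sarnak and Xue \cite{SX}. The results closest to Proposition~\ref{overlap} that we know are the multiplicity bounds for cocompact lattices in \cite{FHMM} and \cite{Ke}, which are uniform in the spectral parameter. We need a bound at only one point, where the counting is much easier.

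\section{Notation and basic concepts}

Implied constants may depend on $D$ and on an arbitrarily small $\epsilon>0$. We write $N\lambda=|\lambda\lambda^\sigma|$.

On the upper half-plane $\HH$, with distance $\rho$ and measure $d\mu=y^{-2}dx\,dy$, put
\[
 u(z,w)=\sinh^2\frac{\rho(z,w)}2=\frac{|z-w|^2}{4\Im z\,\Im w}.
\]
The disc $\{z:u(z,w)<V\}$ has area $4\pi V$, and its radius $R$ is given by $V=\sinh^2(R/2)$. Let $\one_V$ be the characteristic function of $[0,V)$. The convolution
\[
 (k*l)\big(u(z,w)\big)=\int_\HH k\big(u(z,\zeta)\big)\,l\big(u(\zeta,w)\big)\,d\mu(\zeta)
\]
is commutative, because some isometry exchanges $z$ and $w$. The Selberg transform of $\one_V$ is
\begin{equation}\label{hV}
 h_V(t)=\int_{u(z,i)<V}y^{1/2+it}\,d\mu(z)=8\int_0^R\sqrt{V-\sinh^2(s/2)}\,\cos(ts)\,ds,
\end{equation}
as one sees by integrating in $x$ and putting $y=e^s$. It is real on the sets
\[
 \Omega=[0,\infty)\cup i(0,1/2]
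 \qquad\text{and}\qquad
 \Omega_0=[0,\infty)\cup i(0,1/4].
\]

The group $\Gamma_\OO=\PSL_2(\OO)$ acts on $\HH^2=\HH\times\HH$ by $\gamma\bz=(\gamma z_1,\gamma^\sigma z_2)$, with a quotient of finite volume. Let $\Gamma(2)$ be its principal congruence subgroup of level $2\OO$ and let $\Gamma(2)\subset\Gamma\subset\Gamma_\OO$. For $j=1,2$, let $A^{(j)}_V$ be the operator that integrates a function on $\HH^2$ in its $j$-th variable over the disc $u(\cdot,z_j)<V$. These operators are bounded and self-adjoint on $L^2(\Gamma\backslash\HH^2)$, and they commute. The \emph{spectral theorem} says that there is a unique projection-valued measure $E$ on $\Omega^2$ such that
\begin{equation}\label{spectral}
 A^{(j)}_V=\int h_V(t_j)\,dE(t_1,t_2)\qquad\text{for all }V>0,\ j=1,2.
\end{equation}
This is the Bochner--Godement theorem \cite{Go}, \cite[Ch.\,9]{Wo}. It has no automorphic content, since it holds for the spherical vectors of any unitary representation of $\PSL_2(\R)^2$.

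The $j$-th Laplacian corresponds to $1/4+t_j^2$, so the following is Selberg's $3/16$ theorem \cite{Se} for $K$.

\begin{proposition}\label{gap}
 On the orthogonal complement of the constants, $E$ is supported in $\Omega_0^2$.
\end{proposition}

This is classical (see \cite{GJ}, \cite{BM98}). For completeness, \S\ref{gap_sec} contains a direct proof.

\section{Two arithmetic lemmas}

Let $M$ be the set of $\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)\in\SL_2(\OO)$ with $a\equiv d$ and $b\equiv c\pmod 2$. It is a group, because the matrices $\big(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\big)$ in $\SL_2(\OO/2\OO)$ form one. From now on $\Gamma=M/\{\pm\mathrm{Id}\}$. Note that $r(\lambda)=0$ unless $\lambda,\lambda^\sigma\ge0$.

\begin{lemma}\label{arith}
 For compactly supported functions $k_1,k_2$ on $[0,\infty)$,
 \[
  \mathcal N(k_1,k_2):=\sum_{\lambda}r(\lambda)r(\lambda+1)k_1(\lambda)k_2(\lambda^\sigma)
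  =2\sum_{\gamma\in\Gamma}k_1\big(u(\gamma i,i)\big)k_2\big(u(\gamma^\sigma i,i)\big).
 \]
\end{lemma}

\begin{proof}
 For $\gamma\in\SL_2(\R)$ we have $u(\gamma i,i)=\big(\frac{a-d}2\big)^2+\big(\frac{b+c}2\big)^2$, and the equation $ad-bc=1$ can be written as
 \[
  \Big(\frac{a-d}2\Big)^2+\Big(\frac{b+c}2\Big)^2+1=\Big(\frac{a+d}2\Big)^2+\Big(\frac{b-c}2\Big)^2.
 \]
 The four fractions lie in $\OO$ exactly when $\gamma\in M$. So there are $r(\lambda)r(\lambda+1)$ matrices in $M$ with $u(\gamma i,i)=\lambda$, and they satisfy $u(\gamma^\sigma i,i)=\lambda^\sigma$.
\end{proof}

\begin{lemma}\label{divisor}
 For $\lambda\ne0$, $r(\lambda)$ is at most a constant times the number of integral ideals of $K(i)$ with relative norm $\lambda\OO$. In particular $r(\lambda)\ll(N\lambda)^\epsilon$.
\end{lemma}

\begin{proof}
 Attach to $\lambda=\xi^2+\eta^2$ the ideal generated by $\xi+i\eta$. The quotient of two such generators of one ideal is an integer of $K(i)$ whose conjugates all have modulus $1$, and there are finitely many of these. The last assertion is the divisor bound.
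\end{proof}

\section{A spectral bound from overlapping discs}

We begin with the properties of $h_V$. Since $h_V(i\theta)$ is roughly $V^{1/2+\theta}$, part (c) is a form of the inequality $V^\theta\ll(V/U^2)^{1/4}U^{2\theta}$ for $\theta\le1/4$.

\begin{lemma}\label{transform}
 Let $t\in\Omega_0$ and $V>0$.
 \begin{enumerate}
  \item[(a)] $|h_V(t)|\le h_V(i/2)=4\pi V$. If $V\le1$ and $2|t|\sqrt V\le1$, then $h_V(t)\ge V$.
  \item[(b)] If $t>0$, then $h_V(t)\ll(V+V^2)^{1/4}t^{-3/2}$.
  \item[(c)] If $|t|\le1$ and $1\le U\le2\sqrt V$, then
  \[
   h_V(t)\ll V^{3/4}U^{-1/2}\big(1+U^{-1}h_U(t)^2\big).
  \]
  In particular, taking $U=1$, we have $h_V(t)\ll V^{3/4}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $g(s)$ be the square root in \eqref{hV}.

 (a) We always have $|\cos(ts)|\le\cosh(s/2)$. In the second case $R\le2\sqrt V$ gives $|ts|\le1$, so $\cos(ts)\ge1/2$, while $\cosh(s/2)\le\sqrt2$.

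 (b) The function $g$ is concave and decreases to $g(R)=0$. Hence $h_V(t)=8t^{-1}\int_0^R|g'(s)|\sin(ts)\,ds$ with $|g'|$ increasing. Split this integral at $s_0=\max(0,R-1/t)$. The part over $[s_0,R]$ is at most $g(s_0)$ in absolute value. By the second mean value theorem, the other part is at most $2|g'(s_0)|/t\le2g(s_0)$. Finally
 \[
  g(s_0)^2=\frac{\cosh R-\cosh s_0}2\le\frac{\sinh R}{2t}=\frac{\sqrt{V+V^2}}t.
 \]

 (c) Put $\varphi(x)=\int_0^x\cos(ts)\,ds=t^{-1}\sin(tx)$. From $1-e^{s-R}\le g(s)/\sqrt V\le1$ we get
 \begin{equation}\label{compare}
  1+V^{-1/2}|h_V(t)|\asymp1+|\varphi(R)|\qquad\text{for }V\ge1/4.
 \end{equation}
 Indeed, for real $t$ we have $|h_V(t)/(8\sqrt V)-\varphi(R)|\le1$. For imaginary $t$, the function $\cos(ts)$ is positive and changes by a bounded factor on unit intervals, and $g\asymp\sqrt V$ on $[0,R-1/2]$.

 Write $U=\sinh^2(a/2)$ and $R=2a+b$, so that $e^{|b|}\asymp V/U^2$. The addition formula for the sine reads
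 \[
  \varphi(R)=2\varphi(a)\cos(ta)\cos(tb)+\big(1-2t^2\varphi(a)^2\big)\varphi(b).
 \]
 Here $|\cos(ta)|\le1+|\varphi(a)|$, and $\cos(tb),\varphi(b)\ll e^{|b|/4}$ because $t\in\Omega_0$. Thus $1+|\varphi(R)|\ll(V/U^2)^{1/4}\big(1+\varphi(a)^2\big)$, and we apply \eqref{compare} to $V$ and to $U$.
\end{proof}

The next lemma takes the place of the pretrace formula. Its proof is the usual construction of a Plancherel measure \cite{Go}.

\begin{lemma}\label{measure}
 There is a positive measure $\nu$ on $\Omega_0^2$ such that
 \[
  \frac12\,\mathcal N(k_1,k_2)=\frac{H_1(i/2)H_2(i/2)}{|\Gamma\backslash\HH^2|}+\int H_1(t_1)H_2(t_2)\,d\nu
 \]
 holds, for all $v_j,V_j>0$, both with $k_j=\one_{v_j}*\one_{v_j}$, $H_j=h_{v_j}^2$ and with $k_j=\one_{V_j}*\one_{v_j}*\one_{v_j}$, $H_j=h_{V_j}h_{v_j}^2$.
\end{lemma}

\begin{proof}
 For $v=(v_1,v_2)$ put $A_v=A^{(1)}_{v_1}A^{(2)}_{v_2}$, $h_v=h_{v_1}(t_1)h_{v_2}(t_2)$ and
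 \[
  F_v(\bz)=\sum_{\gamma\in\Gamma}\one_{v_1}\big(u(\gamma z_1,i)\big)\one_{v_2}\big(u(\gamma^\sigma z_2,i)\big).
 \]
 This is a bounded function on $\Gamma\backslash\HH^2$, with integral $16\pi^2v_1v_2$. Let $F_v^0$ be $F_v$ minus its mean value. By Proposition~\ref{gap}, $\nu_v=\langle E(\cdot)F_v^0,F_v^0\rangle$ is a finite positive measure on $\Omega_0^2$. Since convolution is commutative, $A_wF_v=A_vF_w$, and so $h_w^2\nu_v=h_v^2\nu_w$ by \eqref{spectral}. The open sets $\{h_v\ne0\}$ cover $\Omega_0^2$ by Lemma~\ref{transform}(a). Hence the measures $h_v^{-2}\nu_v$ on these sets fit together into one measure $\nu$, with $\nu_v=h_v^2\nu$ for all $v$.

 By unfolding and Lemma~\ref{arith}, $\frac12\mathcal N(k_1,k_2)$ equals $\langle F_v,F_v\rangle$ in the first case and $\langle A_{(V_1,V_2)}F_v,F_v\rangle$ in the second. Now separate the mean value and apply \eqref{spectral}.
\end{proof}

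We come to the key estimate. In it one of the two discs may be very large.

\begin{proposition}\label{overlap}
 If $U,W>0$ and $UW\le1$, then
 \[
  \int h_U(t_1)^2h_W(t_2)^2\,d\nu\ll UW(1+U+W)^\epsilon.
 \]
\end{proposition}

\begin{proof}
 By symmetry assume $W\le U$, so that $W\le1$. If $m$ is the midpoint of $z$ and $w$, and $u=u(z,w)$, the hyperbolic law of cosines gives
 \[
  \cosh\rho(\zeta,z)+\cosh\rho(\zeta,w)=2\sqrt{1+u}\,\cosh\rho(\zeta,m).
 \]
 So $u(\zeta,z),u(\zeta,w)<U$ implies $1+2u(\zeta,m)<(1+2U)/\sqrt{1+u}$. Therefore $(\one_U*\one_U)(u)$ is at most $4\pi U/\sqrt{1+u}$, and it vanishes for $u\ge4U(1+U)$. By Lemma~\ref{measure} the integral is $O(UW\Sigma)$, where
 \begin{equation}\label{Sigma}
  \Sigma=\sum_{\substack{0\le\lambda<4U(1+U)\\0\le\lambda^\sigma<8W}}\frac{r(\lambda)r(\lambda+1)}{\sqrt{1+\lambda}}.
 \end{equation}
 Two distinct values of $\lambda$ in this range differ by more than $1/(8W)$, since their difference has norm at least $1$. So the $n$-th positive one exceeds $n/(8W)$. By Lemma~\ref{divisor} and $W(1+U)\le2$,
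 \[
  \Sigma\ll(1+U)^\epsilon\Big(1+\sum_{1\le n<32W(1+U)^2}\sqrt{W/n}\Big)\ll(1+U)^\epsilon.\qedhere
 \]
\end{proof}

\begin{corollary}\label{bounds}
 For $S_1,S_2,S\ge1$ and $V\ge1/4$,
 \begin{gather}
  \nu\big\{|t_1|\le S_1,\ |t_2|\le S_2\big\}\ll S_1^2S_2^2,\label{bessel}\\
  \int_{|t_1|\le1,\ |t_2|\le S}|h_V(t_1)|\,d\nu\ll\big(V^{3/4}S+V^{1/2}S^2\big)S^\epsilon,\label{density}
 \end{gather}
 and \eqref{density} also holds with $t_1$ and $t_2$ exchanged.
\end{corollary}

\begin{proof}
 For \eqref{bessel} take $U=(2S_1)^{-2}$ and $W=(2S_2)^{-2}$, and use the lower bound in Lemma~\ref{transform}(a). Taking instead $U=\min(S^2,2\sqrt V)$ and $W=(2S)^{-2}$, we get
 \[
  \int_{|t_2|\le S}U^{-1}h_U(t_1)^2\,d\nu\ll S^{2+\epsilon}.
 \]
 By Lemma~\ref{transform}(c) and \eqref{bessel}, the integral in \eqref{density} is then $O(V^{3/4}U^{-1/2}S^{2+\epsilon})$.
\end{proof}

\section{Volume computation}

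\begin{proposition}\label{volume}
 We have $|\Gamma\backslash\HH^2|=32\pi^2/C_D$.
\end{proposition}

\begin{proof}
 The ring $\mathcal R=\OO/2\OO$ is a product of local rings. So $\SL_2(\mathcal R)$ is generated by elementary matrices, and $\SL_2(\OO)$ maps onto it. The group $M$ is the preimage of
 \[
  G=\Big\{\begin{pmatrix}a&b\\b&a\end{pmatrix}\;:\;a,b\in\mathcal R,\ (a+b)^2=1\Big\},
 \]
 whose order is four times the number of square roots of $1$ in $\mathcal R$. This gives
 \[
  \begin{array}{c|c|c|c|c}
   \chi(2)&\mathcal R&|\SL_2(\mathcal R)|&|G|&[\Gamma_\OO:\Gamma]\\ \hline
   1&\F_2\times\F_2&36&4&9\\
   -1&\F_4&60&4&15\\
   0&\F_2[x]/(x^2)&48&8&6
  \end{array}
 \]
 In each case the index is $3\big(2-\chi(2)+2\chi(4)\big)$. It remains to multiply it by Siegel's volume \cite{Si}
 \[
  |\Gamma_\OO\backslash\HH^2|=8\pi^2\zeta(-1)L(-1,\chi)=\frac{\pi^2}{3\Delta}\sum_{n=1}^\Delta n^2\chi(n),
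 \]
 where $\zeta(-1)=-\frac1{12}$ and, as $\chi$ is even, $L(-1,\chi)=-\frac1{2\Delta}\sum_{n=1}^\Delta n^2\chi(n)$ \cite[Th.\,4.2]{Wa}.
\end{proof}

\section{Proof of the main results}

\begin{lemma}\label{smooth}
 Let $V_1,V_2>0$ and $T\ge1$. Put $T_j=T\max(1,V_j^{-1/2})$ and $w_j(t)=\min(1,T_j/|t|)$. There are $V_j^\pm\in[V_j/4,4V_j]$ such that
 \[
  N_D(V_1,V_2)-C_DV_1V_2\ll\frac{V_1V_2}T+\sum_\pm\int\big|h_{V_1^\pm}(t_1)h_{V_2^\pm}(t_2)\big|\,w_1(t_1)w_2(t_2)\,d\nu.
 \]
\end{lemma}

\begin{proof}
 Write $V_j=\sinh^2(R_j/2)$ and $\delta_j=1/(4T_j)$. Let $v_j$ and $V_j^\pm$ correspond in the same way to the radii $\delta_j$ and $R_j\pm2\delta_j$. The quotient
 \[
  \frac{\sinh(R_j/2\pm\delta_j)}{\sinh(R_j/2)}=\cosh\delta_j\pm\sqrt{1+1/V_j}\,\sinh\delta_j
 \]
 differs from $1$ by at most $1/(2T)$. So these radii are positive, $V_j^\pm\in[V_j/4,4V_j]$ and $V_j^\pm=V_j+O(V_j/T)$.

 By the triangle inequality, the functions $k_j^\pm=(4\pi v_j)^{-2}\,\one_{V_j^\pm}*\one_{v_j}*\one_{v_j}$ satisfy $0\le k_j^-\le\one_{V_j}\le k_j^+$. Hence
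 \[
  \mathcal N(k_1^-,k_2^-)\le N_D(V_1,V_2)\le\mathcal N(k_1^+,k_2^+).
 \]
 Apply Lemma~\ref{measure} to both sides. The main terms are $C_DV_1^\pm V_2^\pm$ by Proposition~\ref{volume}. Since $v_j\asymp T_j^{-2}$, parts (a) and (b) of Lemma~\ref{transform} give $(4\pi v_j)^{-2}h_{v_j}^2\ll w_j$.
\end{proof}

Below we use that a dyadic sum of $S^\alpha w_j(S)$ is $O(T_j^\alpha)$ for fixed $0<\alpha<1$.

\begin{proof}[Proof of Theorem~\ref{main1}]
 Put $X=V_1V_2$ and $T=T_1=T_2=X^{1/4}$. We must show that the integrals in Lemma~\ref{smooth} are $O(X^{3/4})$. Cut each variable into the ranges $|t|\le1$ and $S/2<t\le S$, with $S=2,4,8,\dots$

 The region $|t_1|,|t_2|\le1$ contributes $O(X^{3/4})$ by Lemma~\ref{transform}(c) and \eqref{bessel}.

 By Lemma~\ref{transform}(b) and \eqref{bessel}, the region $t_1,t_2>1$ contributes
 \[
  \ll X^{1/2}\prod_{j=1}^2\sum_SS^{1/2}w_j(S)\ll X^{1/2}T=X^{3/4}.
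 \]

 By Lemma~\ref{transform}(b) and \eqref{density} with $\epsilon=1/4$, the region $|t_1|\le1<t_2$ contributes
 \[
  \ll V_2^{1/2}\sum_S\big(V_1^{3/4}S^{-1/4}+V_1^{1/2}S^{3/4}\big)w_2(S)
  \ll V_1^{3/4}V_2^{1/2}+X^{1/2}T^{3/4}\ll X^{3/4}.
 \]
 The remaining region is symmetric to this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
 Take $T=T_1=(V_1V_2^2)^{1/4}$, so that $T_2=V_1^{1/4}$ and $V_1V_2/T=V_1^{3/4}V_2^{1/2}$. This time cut $|t_2|$ at the points $S=2^nV_2^{-1/2}$, $n\ge0$. On the range that ends at $S$, parts (a) and (b) of Lemma~\ref{transform} give $h_{V_2^\pm}\ll V_2^{1/4}S^{-3/2}$. By \eqref{bessel}, the region $t_1>1$ contributes
 \[
  \ll V_1^{1/2}T_1^{1/2}\cdot V_2^{1/4}T_2^{1/2}=V_1^{3/4}V_2^{1/2}.
 \]
 For $|t_1|\le1$ we use \eqref{density} with $\epsilon=0$, as Proposition~\ref{sharp} allows, and get
 \[
  \ll V_2^{1/4}\sum_S\big(V_1^{3/4}S^{-1/2}+V_1^{1/2}S^{1/2}\big)w_2(S)\ll V_1^{3/4}V_2^{1/2}+V_1^{5/8}V_2^{1/4}.
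 \]
 The first term dominates because $V_1V_2^2\ge1$.
\end{proof}

\section{Appendix. Selberg's bound}\label{gap_sec}

We prove Proposition~\ref{gap} with Poincar\'e series, following the idea of \cite{Se}. For $\alpha\in K$ put $\mathrm e(\alpha)=\exp\big(2\pi i\operatorname{Tr}(\alpha/\sqrt\Delta)\big)$. Weil's bound over $K$ (see \cite{BM95}) states that for $m,n,k\in\OO$ with $mk\ne0$,
\begin{equation}\label{weil}
 \sum_{\substack{a,d\bmod k\\ad\equiv1\ (k)}}\mathrm e\Big(\frac{ma+nd}k\Big)\ll_m(Nk)^{1/2+\epsilon}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{gap}]
 It is enough to treat $\Gamma(2)$ and the variable $t_1$. Embed $K$ in $\R^2$ and let $\Gamma_\infty$ be the group of translations by $2\OO$. Take a nontrivial character $\psi$ of $\R^2/2\OO$, so that $\psi(\alpha)=\mathrm e(m\alpha/2)$ on $K$ with $0\ne m\in\OO$. Take also a continuous $\phi$ with compact support in $(0,\infty)^2$. Put
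 \[
  p(\mathbf x+i\mathbf y)=\psi(\mathbf x)\phi(\mathbf y),
  \qquad
  P(\bz)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma(2)}p(\gamma\bz).
 \]
 Then $P$ is continuous and compactly supported on $\Gamma(2)\backslash\HH^2$. We claim that
 \begin{equation}\label{claim}
  \langle A_V^{(1)}P,P\rangle\ll_pV^{3/4+\epsilon}\qquad\text{for }V\ge2.
 \end{equation}

 The function $q=A_V^{(1)}p$ satisfies $q(\bz+\mathbf x)=\psi(\mathbf x)q(\bz)$ for $\mathbf x\in\R^2$. The formula for $u$ shows that $q(\bz)\ll\sqrt{Vy_1}$, and that $q(\bz)=0$ unless $y_1\gg1/V$ and $y_2\asymp1$. By unfolding,
 \[
  \langle A_V^{(1)}P,P\rangle=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma(2)}\int_{\Gamma_\infty\backslash\HH^2}q(\gamma\bz)\overline{p(\bz)}\,d\mu(\bz).
 \]
 A coset is determined by its bottom row $\pm(c,d)$. If $c=0$, then $d$ is a unit and the supports force $|d^\sigma|\asymp1$. So these terms give $O(\sqrt V)$. If $c\ne0$, write $\gamma z=a/c-1/\big(c^2(z+d/c)\big)$ and unfold once more. The terms with a given $\pm c$ add up to $S_cI_c$, where
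 \[
  S_c=\sum_{\substack{a,d\bmod 2c\\ad\equiv1\ (2c),\ d\equiv1\ (2)}}\psi\Big(\frac{a+d}c\Big),
  \qquad
  I_c=\int_{\HH^2}q\Big(\frac{-1}{c^2z_1},\frac{-1}{(c^\sigma)^2z_2}\Big)\overline{p(\bz)}\,d\mu(\bz).
 \]
 Detecting $d\equiv1\ (2)$ with additive characters, we get $S_c\ll(Nc)^{1/2+\epsilon}$ from \eqref{weil}. The integrand of $I_c$ is $O(\sqrt V/|cz_1|)$, and it is supported where $y_1,y_2\asymp1$, $|cz_1|\ll\sqrt V$ and $|c^\sigma z_2|\ll1$. As $Nc\ge1$, it follows that $I_c=0$ unless $|c^\sigma|\ll1\ll|c|\ll\sqrt V$, and then $I_c\ll\sqrt V(\log V)/Nc$. An ideal has $O(\log V)$ generators in this range. Hence
 \[
  \sum_c|S_cI_c|\ll\sqrt V(\log V)^2\sum_{N\mathfrak c\ll\sqrt V}(N\mathfrak c)^{-1/2+\epsilon}\ll V^{3/4+\epsilon},
 \]
 which proves \eqref{claim}.

 By \eqref{hV}, $h_V(t)\ll\sqrt V\log V$ for real $t$, while $h_V(i\theta)$ is positive and $\gg V^{1/2+\theta}$ for $0<\theta\le1/2$. Thus \eqref{spectral} and \eqref{claim} give
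 \[
  V^{1/2+\theta}\,\big\|E\{\Im t_1\ge\theta\}P\big\|^2\ll_pV^{3/4+\epsilon}.
 \]
 Letting $V\to\infty$ we find $E\{\Im t_1>1/4\}P=0$. So a function $F$ in the range of this projection is orthogonal to every $P$. This means that its nonconstant Fourier coefficients in $\mathbf x$ vanish. Then $F$ is invariant under all real translations, and under their conjugates by an element of $\Gamma(2)$ with $c\ne0$. These generate $\PSL_2(\R)^2$, so $F$ is constant.
\end{proof}

\section{Appendix. A refinement for thin boxes}\label{sieve_sec}

This section is used only for Theorem~\ref{main2}.

\begin{proposition}\label{sharp}
 Proposition~\ref{overlap}, and hence \eqref{density}, holds with $\epsilon=0$.
\end{proposition}

We quote an upper bound of Erd\H{o}s--Wolke type, which is a special case of \cite[Th.\,1.9]{CKPS}. Fix multiplicative functions $f,\varrho\ge0$ with $f(p^e)\le(e+1)^2$ and $\varrho(p^e)\le4(e+1)p^{-e}$. Let $X\ge1$ and let $(n_\lambda)$ be a finite family of positive integers of size $O(X^4)$. Suppose that for every $d\le X^{1/8}$ the number of them divisible by $d$ is $\varrho(d)X+O(X^{3/4})$. Then
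\begin{equation}\label{wolke}
 \sum_\lambda f(n_\lambda)\ll X\prod_{8<p\le X}\big(1-\varrho(p)\big)\sum_{n\le X}f(n)\varrho(n),
\end{equation}
with a constant that depends only on $f$ and on the two constants in the hypotheses.

\begin{proof}[Proof of Proposition~\ref{sharp}]
 We first show that
 \begin{equation}\label{upper}
  N_D(Y,8W)\ll YW\qquad\text{for }0<W\le1,\ Y\ge W^{-3/2}.
 \end{equation}
 Put $X=8YW/\sqrt\Delta$. Since $Y\ll X^3$, we may assume that $X$ is large. For $\lambda\ne0$ in the box, let $n_\lambda=N(\lambda^2+\lambda)$, which is $O(X^4)$. Multiplication by a suitable unit turns the box into one with both sides $\asymp\sqrt X$. So the box has $X/d^2+O(\sqrt X)$ points in each class modulo $d\OO$. This gives the divisibility hypothesis, where $\varrho(d)$ is the proportion of classes with $d\mid n_\lambda$.

 If $p^e\mid n_\lambda$, then $\lambda^2+\lambda$ lies in one of at most $e+1$ ideals of norm at least $p^e$, composed of primes above $p$. The polynomial $x^2+x$ has at most four roots modulo each of them. So $\varrho(p^e)\le4(e+1)p^{-e}$. For $e=1$, counting the two roots modulo each prime above $p$ gives $\varrho(p)=2(1+\chi(p))/p+O(p^{-2})$.

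 Let $f(p)=0$ for $p\equiv3\ (4)$, let $f(p)=2$ for the other primes, and let $f(p^e)=(e+1)^2$ for $e\ge2$. A prime of $K$ of norm $p\equiv3\ (4)$ is inert in $K(i)$, and $\lambda$ is coprime to $\lambda+1$. Hence Lemma~\ref{divisor} gives $r(\lambda)r(\lambda+1)\ll f(n_\lambda)$. Let $\chi_4$ be the nontrivial character modulo $4$. Bounding the last sum in \eqref{wolke} by its Euler product, we obtain
 \[
  N_D(Y,8W)\ll X\exp\Big(2\sum_{p\le X}\frac{\chi_4(p)+\chi_4(p)\chi(p)}p\Big)\ll X,
 \]
 because $\chi_4$ and $\chi_4\chi$ are odd and so nonprincipal. This is \eqref{upper}.

 Now consider \eqref{Sigma}, in which $\lambda<8W^{-2}$. By the spacing argument used there, the terms with $\lambda<W^{-3/2}$ contribute $O(1+W^{1/4-\epsilon})$. By \eqref{upper}, each further dyadic range $Y/2\le\lambda<Y$ contributes $O(Y^{1/2}W)$, and $Y\le16W^{-2}$. Hence $\Sigma\ll1$.
\end{proof}

\end{document}
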